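\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Prime Races and Simple Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for large moduli $q$, Chebyshev's bias can be overcome with no
assumption on the linear independence of zeros of $L$-functions.  Under
Haselgrove's condition and a simplicity hypothesis,
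$\pi(x;q,a)-\li(x)/\phi(q)$ changes sign infinitely often for every reduced
class $a$.  So does $\pi(x;q,a)-\pi(x;q,b)$, unless $a/b$ lies in a set of at
most $(\log q)^{2+\eta}$ classes.  Adding the generalized Riemann hypothesis,
we find that the inequality of Diamond and Ford for generalized Euler
constants fails in every progression to such a modulus.
\end{abstract}

\maketitle

\section{Introduction}

Many inequalities about primes are decided by a contest between the squares of
primes, which push in one direction, and the zeros of $L$-functions, which
oscillate.  Here we study this contest in arithmetic progressions to a large
modulus.

The generalized Euler constants of Diamond and Ford \cite{DF} give a clear
example.  Let $\g$ be Euler's constant and $p_r$ the $r$th prime.  The constant
term in the harmonic series sieved by the first $r$ primes is
\[
\g_r=\prod_{p\le p_r}\Big(1-\frac1p\Big)
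\Big\{\g+\sum_{p\le p_r}\frac{\log p}{p-1}\Big\},
\]
and $\g_r\to e^{-\g}$.  It is proved in \cite{DF} that the Riemann hypothesis
(RH) is equivalent to the inequality $\g_r>e^{-\g}$ for all $r$.  On RH the
squares contribute $2$ to the normalized error, and the zeros at most $0.047$.
For the sign of $\g_{r+1}-\g_r$ the zeros sometimes win, as they do in
Littlewood's theorem \cite{Li} on $\pi(x)-\li(x)$.

Now let $(a,q)=1$, and let $\nu(a)$ be the number of square roots of $a$
modulo $q$.  Write $\rho=\frac12+i\tau$ for a zero of $L(s,\chi)$ on the
critical line.  On the generalized Riemann hypothesis (GRH) modulo $q$, we
have the mean square expansion \cite[\S2]{RS}
\be\label{expansion}
\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a)-\li(x)\big)\ \sim\
-\nu(a)-\sum_{\chi\bmod q}\overline\chi(a)\sum_\rho\frac{x^{i\tau}}{\rho}.
\ee
The term $\nu(a)$ is Chebyshev's bias.  It is $q^{o(1)}$, but for square $a$ it
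grows exponentially with the number of prime factors of $q$.  A simple zero
has a coefficient of size at most $2$.  To beat the bias one needs many zeros
to act together, and Littlewood's way of arranging this is special to $a=1$.

The first problem of Knapowski and Tur\'an \cite{KT} is to prove that
$\pi(x;q,a)-\pi(x;q,b)$ always changes sign infinitely often.  The customary
assumption is Haselgrove's condition, that no $L(s,\chi)$ modulo $q$ vanishes
on $(0,1)$.  Under it the problem was solved for $b=1$ in \cite{KT}, and for
$\nu(a)=\nu(b)$, where there is no bias, by K\'atai \cite{Ka}.  Sneed \cite{Sn}
settled all $q\le100$ by computation.  For a general square against a
non-square these arguments fail, even on GRH; see the survey \cite[\S3]{FK}.
The usual remedy is to assume that the ordinates $\tau\ge0$ are linearly
independent over $\mathbb Q$ (Ingham \cite{In}, Rubinstein and Sarnak
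\cite{RS}).  Diamond \cite{Di} and Martin and Ng \cite{MN} weakened this
assumption substantially, but their hypotheses still forbid linear relations
involving sufficiently many ordinates.

Two questions arise.  (1) Can the bias be beaten whatever linear relations the
ordinates satisfy?  (2) Does the inequality $\g_r>e^{-\g}$ survive in
progressions?  \emph{For large moduli with simple zeros, the answer to {\rm(2)}
is No, and the answer to {\rm(1)} is Yes for every single progression and for
all but very few races.}

Put $Z_q(s)=\prod_{\chi\bmod q}L(s,\chi)$, and fix $0<\eta\le1$.  We say that
$q$ satisfies \emph{Hypothesis H} if
\begin{enumerate}
\item[(H1)] $Z_q$ has no real zero in $(0,1)$;
\item[(H2)] the zeros of $Z_q$ with $\Re s>\frac12$, if any, are simple;
\item[(H3)] at most $q^{1-\eta}$ of the zeros $\frac12+i\tau$ of $Z_q$ with
$|\tau|<1$, counted with multiplicity, are multiple.
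\end{enumerate}
A zero shared by two of the $L$-functions is a multiple zero of $Z_q$.
Condition (H1) is Haselgrove's, and (H2) is vacuous on GRH.  Condition (H3)
concerns only zeros of height less than $1$, of which there are
$\asymp\phi(q)\log q$.

Let us say that a function $P$ \emph{oscillates by $B$} if each of
\be\label{osc}
P(x)>\frac{B\sqrt x}{\log x},\qquad P(x)<-\frac{B\sqrt x}{\log x}
\ee
has arbitrarily large solutions.  The next two results are proved in Section
\ref{sec:races}.

\begin{theorem}\label{one}
Let $q\ge q_0(\eta)$ satisfy Hypothesis H.  For every $a$ with $(a,q)=1$, the
function $\phi(q)\pi(x;q,a)-\li(x)$ oscillates by $q^{\eta/20}$.  If GRH holds
modulo $q$, both inequalities \eqref{osc} hold on sets of positive lower
logarithmic density.
\end{theorem}

\begin{theorem}\label{two}
Let $q\ge q_0(\eta)$ satisfy Hypothesis H.  There is a set $\E$ of at most
$(\log q)^{2+\eta}$ classes modulo $q$ with the following property.  If $a,b$
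are distinct reduced classes and $ab^{-1}\notin\E$, then
$\phi(q)\big(\pi(x;q,a)-\pi(x;q,b)\big)$ oscillates by $q^{\eta/20}$.  If GRH
holds modulo $q$, both inequalities \eqref{osc} hold on sets of positive lower
logarithmic density.
\end{theorem}

\begin{cor}
Let $q$ be large, and suppose that the zeros of $Z_q$ in the critical strip
are simple and not real.  Then Littlewood's theorem holds in every reduced
class modulo $q$.  Moreover, each reduced class exchanges the lead infinitely
often with all but at most $(\log q)^3$ of the others.
\end{cor}

To answer (2), define
\[
A(x)=\kappa+\phi(q)\sum_{\substack{p\le x\\p\equiv a\,(q)}}\frac{\log p}{p-1},
\qquad
\g(x;q,a)=A(x)\prod_{\substack{p\le x\\p\equiv a\,(q)}}
\Big(1-\frac1p\Big)^{\phi(q)},
\]
where the constant $\kappa=\kappa(q,a)$ is chosen so that $A(x)=\log x+o(1)$.
By Mertens' theorem for progressions, $\g(x;q,a)$ has a positive limit
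$\g(\infty;q,a)$.  For $q=1$ we have $\kappa=\g$ and $\g(p_r;1,1)=\g_r$.  The
related criterion of Nicolas was studied in progressions by Akbary and Francis
\cite{AF}.

\begin{theorem}\label{three}
Let $q\ge q_0(\eta)$ satisfy Hypothesis H and GRH, and let $(a,q)=1$.  For each
choice of sign there are arbitrarily large $x$ with
\[
\pm\log\frac{\g(x;q,a)}{\g(\infty;q,a)}>\frac{q^{\eta/20}}{\sqrt x\,\log^2x}.
\]
\end{theorem}

Theorem \ref{three} is proved in Section \ref{sec:euler}.  A proof of GRH has
recently been announced; see Liu's account \cite{Liu} of Alp\"oge's
construction.  We make no use of it.  Granting it, (H2) and the assumptions of
GRH may be deleted from our statements.  Conditions (H1) and (H3) remain
unproved for general $q$, and we have not been able to remove the set $\E$.
So Theorem \ref{two} falls short of a full solution of the problem of
Knapowski and Tur\'an.

Our method is related to Chowla's problem \cite{Ch} of showing that a sum of
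many cosines takes a large negative value.  If the right side of
\eqref{expansion} is bounded on one side, its coefficients form a positive
definite function.  So do their squared moduli, and for simple zeros this
removes the characters.  What remains is a lower bound for
$\sum\cos(\tau u)/(1+4\tau^2)$, valid for all real $u$.  Polynomial bounds in
Chowla's problem were obtained by Bedert \cite{Be} and by Jin, Milojevi\'c,
Tomon and Zhang \cite{JMTZ}.  Like them, we exploit the fact that coefficients
$0$ and $1$ are unchanged by squaring.

Their theorems do not apply here, because of the weights.  Indeed, if the
$\tau$'s were the non-zero multiples of a tiny number, Poisson summation would
show that our sum is at least $-1$.  What excludes this is the gamma factor,
which gives the density of zeros a strict local minimum at the real axis.  The
effect is only of relative size $1/\log q$, but the inequality of the next
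section detects it.

\section{An inequality for non-negative cosine sums}\label{sec:ineq}

A function $g:\RR\to\mathbb C$ is \emph{positive definite} if
$\sum_{j,l}b_j\overline{b_l}\,g(t_j-t_l)\ge0$ for all finite families of real
$t_j$ and complex $b_j$.  Continuity is not required.  Such a function
satisfies $g(-t)=\overline{g(t)}$ and $|g(t)|\le g(0)$.  Sums, conjugates and,
by Schur's theorem, products of positive definite functions are positive
definite.

\begin{proposition}\label{ineq}
Fix $K\ge4$, $C\ge1$ and real even $C^\infty$ functions $w$ and $d$.  Suppose
that $d(0)=0$, that $w$ has compact support, and that
$w(t)=\int k(v)e^{itv}\,dv$ for a probability density $k$.  Let
\[
U\ge2,\qquad \eps=U^{-K},\qquad N\ge\eps^{-4},\qquad 0\le M\le N^{1/8},
\qquad 0\le\beta\le1.
\]
Let $S=-S$ be a finite set of non-zero reals and $F:S\to[0,\infty)$ an even
function.  Assume that
\begin{enumerate}
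\item[(i)] the function $h$ equal to $M$ at $0$, to $wF$ on $S$, and to $0$
elsewhere is positive definite;
\item[(ii)] $\#S\le CN$ and
$\sum_{\tau\in S}(F(\tau)-1)^2(1+F(\tau))^6\le C\eps^2N$;
\item[(iii)] for $j\in\{4,6\}$ and $|u|\le3U$,
\[
\Big|\sum_{\tau\in S}w(\tau)^je^{i\tau u}
-\frac N{2\pi}\int w(t)^j\big(1+\beta d(t)\big)e^{itu}\,dt\Big|\le C\eps N.
\]
\end{enumerate}
Then $\beta d''(0)\le C'\eps U^3$, where $C'$ depends only on $K,C,w,d$.
\end{proposition}

The proof fills this section, and implied constants depend only on $K,C,w,d$.
Note that $k$ is an even Schwartz function and $|w|\le1$.  Put
$\sigma^2=\int v^2k(v)\,dv=-w''(0)$.

The group generated by $S$ is free abelian of finite rank.  Its dual $G$ is a
torus, which we write additively and give its Haar probability measure.  Let
$e_\tau$ be the character of $G$ attached to $\tau$.  A real number $u$
determines a point of $G$, also called $u$, by $e_\tau(u)=e^{i\tau u}$.  Define
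\[
\mu_j(\om)=M^j+\sum_{\tau\in S}h(\tau)^je_\tau(\om),\qquad \mu=\mu_1,\qquad
\tilde\mu(\om)=\int_\RR\mu(\om-v)k(v)\,dv.
\]
By (i), $\mu\ge0$.  The function $\mu_j$ is the $j$-fold convolution of $\mu$
on $G$, so it is even and non-negative.

By (ii), $\sum(1+F)^8\ll N$.  The Fourier coefficient of $\mu_2-\tilde\mu$ is
$w^2F(F-1)$ on $S$ and $M^2-M$ at $0$.  Hence (ii) and Parseval's identity give
\be\label{norms}
\|\mu_j\|_2\ll\sqrt N\quad(j\le4),\qquad \|\mu_4\|_\infty\ll N,\qquad
\|\mu_2-\tilde\mu\|_2\ll\eps\sqrt N.
\ee

Now let $j\in\{4,6\}$.  We have $M^j\le\eps N$, and Cauchy's inequality with
(ii) gives $\sum|F^j-1|\ll\eps N$.  By (iii), therefore,
$\mu_j(u)=NW_j(u)+O(\eps N)$ for real $|u|\le3U$, where
\[
W_j(u)=\frac1{2\pi}\int w(t)^j\big(1+\beta d(t)\big)e^{itu}\,dt
\ll(1+|u|)^{-K-3}.
\]
By Fourier inversion, $\int W_j=1$ and
$\int u^2W_j(u)\,du=j\sigma^2-\beta d''(0)$.  It follows that
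\begin{align}
\mu_j(u)&\ll\eps N\qquad(U/2\le|u|\le3U),\label{gap}\\
\frac1N\int_{-U/2}^{U/2}\mu_j(u)\,du&=1+O(\eps U),\label{mass}\\
\frac1N\int_{-U}^Uu^2\mu_6(u)\,du&=6\sigma^2-\beta d''(0)+O(\eps U^3).
\label{variance}
\end{align}

Since $\mu_6$ is the autocorrelation of $\mu_3$, estimate \eqref{gap} says that
along the lines $v\mapsto\om+v$ the mass of $\mu_3$ comes in isolated clumps.
We measure the position of a point relative to the centre of its clump by
\[
y(\om)=-\int_{-2U}^{2U}v\,\mu_3(\om+v)\,dv\Big/\int_{-2U}^{2U}\mu_3(\om+v)\,dv,
\]
with $y(\om)=0$ if the denominator vanishes.  Then $y$ is odd and $|y|\le2U$.
Put
\[
m(\om)=\int_{|v|\le U}\mu_3(\om+v)\,dv,\qquad
n(\om)=\int_{U<|v|\le3U}\mu_3(\om+v)\,dv,
\]
and $\Delta=\min(5U,\,8Un/m)$, with $\Delta=5U$ where $m=0$.

\begin{lemma}\label{shift}
For $\om\in G$ and $|v|\le U$ we have
\be\label{equiv}
|y(\om+v)-y(\om)-v|\le\Delta(\om).
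\ee
Also,
\be\label{defect}
\int_G\mu_3\,n\ll\eps UN,\qquad \int_G\mu_3\,m\,\Delta\ll\eps U^2N.
\ee
\end{lemma}

\begin{proof}
The bound $5U$ in \eqref{equiv} is trivial, so let $m(\om)>0$.  The numbers
$-y(\om)$ and $v-y(\om+v)$ are the centres of mass of
$v'\mapsto\mu_3(\om+v')$ on $[-2U,2U]$ and on $[v-2U,v+2U]$.  Both intervals
contain $[-U,U]$ and lie in $[-3U,3U]$.  So each centre is within
$4Un(\om)/m(\om)$ of the centre of mass on $[-U,U]$, and \eqref{equiv} follows.

As $\mu_3$ is even, $\int_G\mu_3n=\int_{U<|v|\le3U}\mu_6(v)\,dv$.  Now
\eqref{defect} follows from \eqref{gap} and $m\Delta\le8Un$.
\end{proof}

For a bounded measurable function $\Theta$ of $u,\om_1,\dots,\om_6$, put
\[
\av\Theta=\frac1N\int_{-U}^U\ \int_{\om_1+\dots+\om_6=u}
\Theta\,\mu(\om_1)\cdots\mu(\om_6)\ du.
\]
The inner integral is taken with Haar measure in any five of the $\om_i$.  This
is a positive functional.  For a set $I\subset\{1,\dots,6\}$ write
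$\om_I=\sum_{i\in I}\om_i$.  When $\#I=3$, put
\[
Y_I=y(\om_I)-y(\om_{I^c}).
\]
In that case $\om=\om_I$ and $u$ have joint density
$N^{-1}\mu_3(\om)\mu_3(\om-u)$.  By \eqref{defect},
\be\label{avdefect}
\av{\Delta(\om_I)}\ll\eps U^2\qquad(\#I=3).
\ee

\begin{lemma}\label{diag}
If $\#I=3$, then $\av{Y_I^2}=6\sigma^2-\beta d''(0)+O(\eps U^3)$.
\end{lemma}

\begin{proof}
Write $\om=\om_I$.  Since $y$ is odd, \eqref{equiv} gives
\[
Y_I=y(\om)+y(\om-u)=2y(\om)-u+O(\Delta(\om)).
\]
Squaring and using \eqref{avdefect}, we get
\[
\av{Y_I^2}=\av{u^2}+4\av{y(\om)(y(\om)-u)}+O(\eps U^3).
\]
The first term is given by \eqref{variance}.  By the definition of $y$, the
integral of $(y(\om)-u)\mu_3(\om-u)$ over $|u|\le2U$ is zero.  Its integral
over $|u|\le U$ is therefore $O(Un(\om))$.  So the second term is
$\ll U^2N^{-1}\int_G\mu_3n\ll\eps U^3$.
\end{proof}

\begin{lemma}\label{offdiag}
If $\#I=\#J=3$ and $\#(I\cap J)=2$, then $\av{Y_IY_J}=2\sigma^2+O(\eps U^3)$.
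\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3,\xi_4$ be the sums of the $\om_i$ over $I\cap J$,
$I\setminus J$, $J\setminus I$ and $(I\cup J)^c$.  Then $Y_I=X(\xi)$ and
$Y_J=X'(\xi)$, where
\[
X(\xi)=y(\xi_1+\xi_2)-y(\xi_3+\xi_4),\qquad
X'(\xi)=y(\xi_1+\xi_3)-y(\xi_2+\xi_4).
\]
For a bounded function $\Theta$ of $\xi$ we have
\[
\av\Theta=\frac1N\int_{-U}^U\ \int_{\xi_1+\dots+\xi_4=u}
\Theta(\xi)\,\mu_2(\xi_1)\mu(\xi_2)\mu(\xi_3)\mu_2(\xi_4)\ du.
\]
We make three changes in this integral, each at a cost of
$O(\eps U\|\Theta\|_\infty)$.

First replace the two factors $\mu_2$ by $\tilde\mu$, one at a time.  By
Cauchy's inequality the total cost is at most
\[
\frac{2U}N\|\Theta\|_\infty\|\mu_2-\tilde\mu\|_2
\big(\|\mu_4\|_2+\|\mu_3\|_2\big),
\]
which is acceptable by \eqref{norms}.  Insert the definition of $\tilde\mu$ and
write
\be\label{subst}
\xi=(\alpha_1+v,\ \alpha_2,\ \alpha_3,\ \alpha_4+v').
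\ee
The weight becomes $k(v)k(v')\mu(\alpha_1)\cdots\mu(\alpha_4)$.  The
constraint becomes $\sum\alpha_i=u'$, with $u'$ real and $|u'+v+v'|\le U$.

Second, restrict to $|v|,|v'|\le U/4$.  This is permitted by the rapid decay of
$k$ and the bound $\|\mu_4\|_\infty\ll N$.  Third, replace the range of $u'$ by
$|u'|\le U/2$.  This removes only values with $U/2<|u'|\le3U/2$, where
\eqref{gap} applies to $\mu_4$.  We conclude that
\be\label{transfer}
\av\Theta=[\Theta]+O(\eps U\|\Theta\|_\infty),
\ee
where, for any bounded function $\Theta$ of $\alpha,v,v'$,
\[
[\Theta]=\frac1N\iint_{|v|,|v'|\le U/4}k(v)k(v')
\int_{-U/2}^{U/2}\ \int_{\sum\alpha_i=u'}\Theta\prod_{i=1}^4\mu(\alpha_i)\
du'\,dv\,dv'.
\]

By \eqref{equiv} and \eqref{subst},
\[
X(\xi)=X(\alpha)+v-v'+O\big(\Delta(\xi_1+\xi_2)+\Delta(\xi_3+\xi_4)\big),
\]
and likewise for $X'$, with $\xi_2$ and $\xi_3$ interchanged in the error
term.  The four arguments of $\Delta$ are $\om_I,\om_{I^c},\om_J,\om_{J^c}$.
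By \eqref{transfer} and \eqref{avdefect}, each of these four terms satisfies
$[\Delta]\ll\eps U^2$.  Hence
\[
\av{Y_IY_J}=\big[(X(\alpha)+v-v')(X'(\alpha)+v-v')\big]+O(\eps U^3).
\]
The substitution $\alpha\mapsto(\alpha_2,\alpha_1,\alpha_4,\alpha_3)$ preserves
the measure, fixes $X$, and changes the sign of $X'$.  Thus
$[X(\alpha)X'(\alpha)]=0$.  The terms linear in $v-v'$ vanish because $k$ is
even.  Finally, $[(v-v')^2]=2\sigma^2+O(\eps U)$ by \eqref{mass}.
\end{proof}

We can now finish the proof of Proposition \ref{ineq}.  Since $Y_{J^c}=-Y_J$,
Lemma \ref{offdiag} also gives $\av{Y_IY_J}=-2\sigma^2+O(\eps U^3)$ when
$\#(I\cap J)=1$.  The set $\{1,3,5\}$ meets each of $\{2,3,5\}$, $\{1,4,5\}$,
$\{1,3,6\}$ in two points, and any two of these three sets meet in one point.
Therefore
\begin{align*}
0\le\big\langle(Y_{135}-Y_{235}-Y_{145}-Y_{136})^2\big\rangle
&=4\big(6\sigma^2-\beta d''(0)\big)-12\cdot2\sigma^2+O(\eps U^3)\\
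&=-4\beta d''(0)+O(\eps U^3),
\end{align*}
as required.

\section{The low zeros do not carry a positive definite function}
\label{sec:zeros}

In this section we apply Proposition \ref{ineq} to the zeros of $Z_q$.  Implied
constants depend only on $\eta$.

\begin{proposition}\label{zeros}
Let $q\ge q_0(\eta)$ satisfy {\rm(H1)} and {\rm(H3)}, and let
$\lambda\in\{1,2\}$.  Let $F_\chi\in[0,2]$ be numbers with
\be\label{nearone}
\sum_{\chi\bmod q}(F_\chi-1)^2\le\phi(q)(\log q)^{-2-\eta},
\ee
and suppose that $L(s,\chi)$ satisfies RH whenever $F_\chi\ne0$.  Then no
positive definite function $\Psi\ge0$ has all of the following properties:
\begin{enumerate}
\item[(a)] $\Psi(0)\le q^{\eta/10}$;
\item[(b)] $\Psi(t)=0$ if $t\ne0$ and $Z_q(\frac12+it)\ne0$;
\item[(c)] $\Psi(\tau)=F_\chi(1+4\tau^2)^{-\lambda}$ if $\frac12+i\tau$ is a
simple zero of $Z_q$ and $L(\frac12+i\tau,\chi)=0$.
\end{enumerate}
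\end{proposition}

We use Weil's explicit formula \cite[Theorem 5.12]{IK} in the following form.
Let $\chi^*$ be the primitive character inducing $\chi$, let $q_\chi$ be its
conductor, and let $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$.
Put
\[
D_\chi(t)=\log\frac{q_\chi}\pi
+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2+\frac{it}2\Big).
\]
Let $V(t)=\int\Phi(v)e^{itv}\,dv$ with $\Phi\in C_c^\infty(\RR)$.  If
$\chi\ne\chi_0$ and $L(s,\chi)$ satisfies RH, then
\be\label{weil}
\sum_{L(1/2+i\tau,\chi)=0}V(\tau)=\frac1{2\pi}\int V(t)D_\chi(t)\,dt-T_\chi,
\ee
where zeros are counted with multiplicity and
\[
T_\chi=\sum_n\frac{\Lambda(n)}{\sqrt n}
\Big(\chi^*(n)\Phi(\log n)+\overline{\chi^*(n)}\,\Phi(-\log n)\Big).
\]
We also use the fact that $L(s,\chi)$ has $O(\log(q(|t|+2)))$ non-trivial zeros
with ordinate in $[t,t+1]$; see \cite[Ch.~16]{Da}.

\begin{proof}[Proof of Proposition \ref{zeros}]
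Suppose that $\Psi$ exists.  Put
\[
\ell=\log q,\qquad U=\ell^{\eta/8},\qquad \eps=\ell^{-1-\eta/2},\qquad
M=\Psi(0),
\]
so that $\eps=U^{-K}$ with $K=4+8/\eta$.  Half of the characters are even and
half are odd.  Hence $\sum_\chi D_\chi(t)=N(1+\beta d(t))$, where
$N=\sum_\chi D_\chi(0)$, $\beta=\phi(q)/N$, and
\[
d(t)=\frac12\sum_{\mathfrak a=0}^1\Re\Big\{
\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2+\frac{it}2\Big)
-\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\mathfrak a}2\Big)\Big\}.
\]
At most $q^{2/3}$ characters have $q_\chi\le q^{1/3}$, so
$N\asymp\phi(q)\ell\gg q$ and $\beta\asymp1/\ell$.  In particular, the size
conditions in Proposition \ref{ineq} hold for large $q$.  The partial fraction
expansion of $\Gamma'/\Gamma$ gives
\be\label{convex}
d''(0)=\frac14\sum_{\mathfrak a=0}^1\sum_{n\ge0}
\Big(n+\frac14+\frac{\mathfrak a}2\Big)^{-3}>0.
\ee

Fix a real even $w_0\in C_c^\infty(-1,1)$ with $w_0(0)=1$ and non-negative
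Fourier transform; a normalized convolution square of an even bump function
will do.  Put $w(t)=w_0(t)(1+4t^2)^{-\lambda}$.  Since $(1+4t^2)^{-1}$ is the
transform of $\frac14e^{-|v|/2}$, the function $w$ is the transform of a
probability density $k$.  Let
\[
S=\{\tau\in(-1,1):Z_q(\tfrac12+i\tau)=0\},\qquad
F(\tau)=(1+4\tau^2)^\lambda\Psi(\tau).
\]
Then $S=-S$, $F$ is even, and $0\notin S$ by (H1).  We check the three
hypotheses of Proposition \ref{ineq}.

By (b), the function $h$ is $w_0\Psi$, so (i) holds.

Each character has $O(\ell)$ zeros with $|\tau|<1$.  Thus $\#S\ll N$, and by
(c) and \eqref{nearone} the simple zeros contribute
$O(\ell\phi(q)\eps^2)=O(\eps^2N)$ to the sum in (ii).  At a multiple zero,
$F\le25\Psi(0)$.  By (H3) and (a), these zeros contribute
$O(q^{1-\eta}q^{4\eta/5})=O(\eps^2N)$.  So (ii) holds.

For (iii), let $j\in\{4,6\}$ and $|u|\le3U$.  Let $k_j$ be the $j$-fold
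convolution of $k$.  Fix a smooth function $\vartheta$, supported in $[-1,1]$
and equal to $1$ on $[-\frac12,\frac12]$, and take
\[
\Phi(v)=k_j(v-u)\,\vartheta\Big(\frac{v-u}U\Big).
\]
Then $\Phi\ll1$, and $\Phi$ is supported in $[-4U,4U]$.  The difference
$\Phi(v)-k_j(v-u)$ and its second derivative have $L^1$ norm $O(\eps)$, so
\[
V(t)=w(t)^je^{itu}+O\big(\eps/(1+t^2)\big).
\]
Replacing $V(t)$ by $w(t)^je^{itu}$ on both sides of \eqref{weil} therefore
costs $O(\eps\ell)$.

Sum over the set $\mathcal X$ of non-principal $\chi$ with $F_\chi\ne0$.  By
\eqref{nearone}, only $O(\eps^2\phi(q))$ characters lie outside $\mathcal X$.
Restoring their zeros in $S$ and their terms $D_\chi$ costs $O(\eps^2N)$.
Ignoring multiplicities costs $O(q^{1-\eta})$.  Thus the difference in (iii) is
\[
\ll\eps N+\Big|\sum_{\chi\in\mathcal X}T_\chi\Big|.
\]
Let $n\ne n'$ be positive integers, and let $r$ be the largest divisor of $q$
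prime to $nn'$.  Then $\sum_\chi\chi^*(n)\overline{\chi^*(n')}$ equals
$\phi(r)$ if $r\mid n-n'$, and $0$ otherwise.  In either case it is at most
$|n-n'|$.  Only $n\le e^{4U}=q^{o(1)}$ occur in $T_\chi$, so
\[
\sum_{\chi\bmod q}T_\chi\ll q^{o(1)},\qquad
\sum_{\chi\bmod q}|T_\chi|^2
\ll\phi(q)\sum_{n\le e^{4U}}\frac{\Lambda(n)^2}n+q^{o(1)}\ll\phi(q)U^2.
\]
By Cauchy's inequality,
$\sum_{\chi\notin\mathcal X}|T_\chi|\ll\eps U\phi(q)\ll\eps N$.  This proves
(iii).

Proposition \ref{ineq} and \eqref{convex} now give
\[
\ell^{-1}\ll\beta d''(0)\ll\eps U^3=\ell^{-1-\eta/8},
\]
which is false for large $q$.
\end{proof}

\section{Proof of Theorems \ref{one} and \ref{two}}\label{sec:races}

Let $f=\sum_{\chi\bmod q}c_\chi\chi$ be real-valued, and put
\[
P(x)=\sum_{p\le x}f(p)-c_{\chi_0}\li(x).
\]
Let $m_\chi(t)$ be the order of vanishing of $L(s,\chi)$ at $\frac12+it$.  The
next lemma is a variant of the classical arguments of Landau and Ingham
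\cite{In}.

\begin{lemma}\label{landau}
Assume {\rm(H1)} and {\rm(H2)}, and let $B\ge0$.  Suppose that the set of $x$
with $P(x)>B\sqrt x/\log x$ is bounded.  Alternatively, suppose that GRH holds
modulo $q$ and that this set has lower logarithmic density zero.  Then
$L(s,\chi)$ satisfies RH whenever $c_\chi\ne0$, and the function
\[
g(0)=B+\sum_{\chi^2=\chi_0}c_\chi,\qquad
g(t)=\frac1{\frac12+it}\sum_\chi c_\chi m_\chi(t)\quad(t\ne0)
\]
is positive definite.
\end{lemma}

\begin{proof}
Suppose first that $Q(x)=B\sqrt x-P(x)\log x\ge0$ for $x\ge x_0\ge2$.  For
$\Re s>1$, let $\Pi(s)=s\int_2^\infty P(x)x^{-s-1}\,dx$.  Apart from an entire
function, $\Pi(s)$ is $\sum_pf(p)p^{-s}+c_{\chi_0}\log(s-1)$.  Hence
\be\label{Pi}
\Pi'(s)=\sum_\chi c_\chi\Big\{\frac{L'}L(s,\chi)-\frac{L'}L(2s,\chi^2)\Big\}
+\frac{c_{\chi_0}}{s-1}+R_1(s),
\ee
with $R_1$ analytic for $\Re s>\frac13$.  Also,
\[
\M(s):=\int_{x_0}^\infty Q(x)x^{-s-1}\,dx
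=\frac B{s-\frac12}+\frac d{ds}\frac{\Pi(s)}s+R_2(s),
\]
with $R_2$ entire.  By (H1), $\M$ continues analytically along the real ray
$s>\frac12$.  Landau's theorem \cite[Lemma 15.1]{MV} says that the abscissa of
convergence of the Mellin transform of a non-negative function is a
singularity.  So the integral converges for $\Re s>\frac12$.  Then
$(\Pi(s)/s)'$ is analytic in this half-plane, and hence so is $\Pi'$.  By (H2),
a zero there of $L(s,\chi)$ would give $\Pi'$ a pole with residue $c_\chi$.
With the functional equation, this proves the first assertion.

On the line $\Re s=\frac12$, the poles of \eqref{Pi} are simple.  The residue
is $\sum_\chi c_\chi m_\chi(t)$ at $\frac12+it$ for $t\ne0$, and
$\frac12\sum_{\chi^2=\chi_0}c_\chi$ at $\frac12$.  So $\Pi$ has at worst
logarithmic singularities on the line, and
\[
g(t)=\lim_{\delta\to0^+}\delta\,\M(\tfrac12+\delta+it).
\]
It follows that
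\[
\sum_{j,l}b_j\overline{b_l}\,g(t_j-t_l)=\lim_{\delta\to0^+}\delta
\int_{x_0}^\infty Q(x)\Big|\sum_jb_jx^{-it_j}\Big|^2x^{-3/2-\delta}\,dx\ge0.
\]

Now take the alternative hypothesis, and let $Q_0(u)=e^{-u/2}Q(e^u)$.  The
expansion \eqref{expansion} means that the limiting mean square error in
$u=\log x$, on truncating at $|\tau|\le T$, tends to $0$ as $T\to\infty$.
Taking linear combinations, we see that $Q_0$ has bounded mean square and that
$Q_0(u)e^{-itu}$ has mean value $g(t)$.  Therefore
\be\label{meanvalue}
\sum_{j,l}b_j\overline{b_l}\,g(t_j-t_l)=\lim_{Y\to\infty}\frac1Y
\int_1^YQ_0(u)\Big|\sum_jb_je^{-it_ju}\Big|^2du.
\ee
Along some sequence $Y\to\infty$, the part of $[1,Y]$ where $Q_0<0$ has measure
$o(Y)$.  By Cauchy's inequality it contributes $o(1)$, so the limit is
non-negative.
\end{proof}

From now on $B=q^{\eta/20}$.  The number of real characters is
$\nu(1)=q^{o(1)}$, so $2\nu(1)\le B$ for large $q$.  If all $|c_\chi|\le2$, the
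function in Lemma \ref{landau} then satisfies $0\le g(0)\le2B$.

Suppose that Theorem \ref{one} fails for $a$.  For one choice of sign, Lemma
\ref{landau} applies with $c_\chi=\pm\overline\chi(a)$.  So every $L(s,\chi)$
satisfies RH, and $\Psi=\frac14|g|^2$ is positive definite with
$\Psi(0)\le B^2=q^{\eta/10}$.  At a simple zero of $Z_q$ we have
$\Psi(\tau)=(1+4\tau^2)^{-1}$.  This contradicts Proposition \ref{zeros} with
$\lambda=1$ and all $F_\chi=1$, and Theorem \ref{one} is proved.

For Theorem \ref{two}, let $\E$ be the set of ratios $z=ab^{-1}$ of the pairs
for which the conclusion fails.  Suppose that $\#\E>(\log q)^{2+\eta}$.  For
each $z\in\E$ choose one such pair.  For one choice of sign, Lemma \ref{landau}
applies with $c_\chi=\pm(\overline\chi(a)-\overline\chi(b))$, and gives a
positive definite function $g_z$.  Here $|c_\chi|^2=2-2\Re\chi(z)$.  Put
\[
\Psi=\frac1{8\,\#\E}\sum_{z\in\E}|g_z|^2,\qquad
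F_\chi=1-\frac1{\#\E}\sum_{z\in\E}\Re\chi(z).
\]
Then $\Psi$ is positive definite and satisfies (a), (b) and (c) with
$\lambda=1$.  If $F_\chi\ne0$, then $\chi(z)\ne1$ for some $z\in\E$, so
$L(s,\chi)$ satisfies RH by Lemma \ref{landau}.  By orthogonality,
\[
\sum_\chi(F_\chi-1)^2
\le\frac1{(\#\E)^2}\sum_\chi\Big|\sum_{z\in\E}\chi(z)\Big|^2
=\frac{\phi(q)}{\#\E},
\]
which gives \eqref{nearone}.  This contradicts Proposition \ref{zeros}, and
Theorem \ref{two} follows.  The corollary is the case $\eta=1$ of the two
theorems.

\begin{remark}\label{primepower}
If $q$ is a large odd prime power satisfying Hypothesis H, then \emph{every}
two-way race changes sign infinitely often, because one zero is enough to beat
the bias.  Indeed, otherwise Lemma \ref{landau} applies with $B=0$, and
$g(0)\le2$ since $\nu(1)=2$.  The numbers $|c_\chi|^2\le4$ have average $2$, so
at least a fifth of them are $\ge\frac32$.  Fix $V(t)=(1-100t^2)V_0(t)^2$ with
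$V_0$ real, the transform of a $C_c^\infty$ function, and so concentrated near
$0$ that $\int V>0$.  By \eqref{weil}, each of these characters with
$q_\chi>q^{1/3}$ has a zero with $|\tau|<\frac1{10}$.  By (H3), one such zero
is a simple zero of $Z_q$.  There $|g(\tau)|^2\ge1.5/0.26>4\ge g(0)^2$, a
contradiction.  This classical argument is of no use when $\nu(1)$ is large.
\end{remark}

\section{Analysis of $\boldsymbol{\g(x;q,a)}$}\label{sec:euler}

We assume GRH and (H1), and we let implied constants depend on $q$.

\begin{lemma}\label{eulerlemma}
As $x\to\infty$,
\[
\sqrt x\,\log^2x\,\log\frac{\g(x;q,a)}{\g(\infty;q,a)}
=2\nu(a)+\sum_\chi\overline\chi(a)\sum_\rho\frac{x^{i\tau}}{(1-\rho)^2}+o(1).
\]
\end{lemma}

\begin{proof}
Let $E(t)=\phi(q)\sum_{p\le t,\,p\equiv a}\log p-t$, so that
$E(t)\ll\sqrt t\log^2t$ for $t\ge2$.  For a suitable constant $c$,
\begin{align*}
A(x)&=\log x-\int_x^\infty\frac{dE(t)}t+O(1/x),\\
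\phi(q)\sum_{\substack{p\le x\\p\equiv a\,(q)}}\log\Big(1-\frac1p\Big)
&=-\log\log x+c+\int_x^\infty\frac{dE(t)}{t\log t}+O(1/x).
\end{align*}
The first integral is $O(x^{-1/2}\log^2x)$.  Take the logarithm of the first
line and add the second.  This gives
\[
\log\frac{\g(x;q,a)}{\g(\infty;q,a)}
=\int_x^\infty J(t)\,dE(t)+O\Big(\frac{\log^2x}x\Big),\qquad
J(t)=\frac1t\Big(\frac1{\log t}-\frac1{\log x}\Big).
\]
Let $E_1(t)=\int_0^tE$.  The explicit formula for the integrated Chebyshev
function, after removal of the squares of primes, reads
\be\label{E1}
E_1(t)=-\frac23\nu(a)t^{3/2}
-\sum_\chi\overline\chi(a)\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}+o(t^{3/2}).
\ee
The series converges absolutely, so $E_1(t)\ll t^{3/2}$.

We have $J(x)=0$ and $J'(x)=-(x\log x)^{-2}$.  With $t=xe^v$,
\[
J''(t)=\frac1{t^3\log^2x}\Big(3-2v+O\Big(\frac{1+v^2}{\log x}\Big)\Big).
\]
Two integrations by parts now give
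\[
\log^2x\int_x^\infty J\,dE=-\frac{E_1(x)}{x^2}
+\int_0^\infty(3-2v)\frac{E_1(xe^v)}{(xe^v)^2}\,dv+o(x^{-1/2}).
\]
For $\Re\rho=\frac12$, a term $t^{\rho+1}$ in $E_1$ contributes
\[
x^{\rho-1}\Big(-1+\frac3{1-\rho}-\frac2{(1-\rho)^2}\Big)
=-\frac{\rho(\rho+1)}{(1-\rho)^2}\,x^{\rho-1}
\]
to the right side.  Apply this to each term of \eqref{E1}, with $\rho=\frac12$
for the first.
\end{proof}

Suppose that Theorem \ref{three} fails for one choice of sign.  By Lemma
\ref{eulerlemma}, the absolutely convergent trigonometric series
\[
Q_0(u)=B\mp\Big\{2\nu(a)
+\sum_\chi\overline\chi(a)\sum_\rho\frac{e^{i\tau u}}{(1-\rho)^2}\Big\}
\]
satisfies $\liminf_{u\to\infty}Q_0(u)\ge0$.  Let $g(t)$ be the mean value of
$Q_0(u)e^{-itu}$.  By \eqref{meanvalue}, $g$ is positive definite, and
$g(0)\le2B$.  At a simple zero of $Z_q$ we have
$|g(\tau)|^2=16(1+4\tau^2)^{-2}$.  Thus $\Psi=|g|^2/16$ contradicts Proposition
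\ref{zeros} with $\lambda=2$ and all $F_\chi=1$.  This proves Theorem
\ref{three}.

\begin{remark}
It remains open whether Hypothesis H forces $\E$ to be empty for all large $q$.
Proposition \ref{ineq} needs coefficients close to $1$.  A single ratio $z$
gives the coefficients $1-\Re\chi(z)$, which may be spread over $[0,2]$, and we
flattened them by averaging over $z$.  A version of Proposition \ref{ineq} for
such coefficients would settle the problem of Knapowski and Tur\'an for all
large moduli satisfying Hypothesis H.
\end{remark}

\end{document}
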